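# JOINT CONVEXITY OF TRACE FUNCTIONS IS UNDECIDABLE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the following functions of positive matrices:
$$F(A_1,\dots,A_N)=\sum_j c_j\,Tr\,\varphi\Bigl(\sum_n B_{jn}\otimes A_n\Bigr),$$
where $\varphi(x)$ is $x\ln x$ or a power $x^p$ with $1<p<2$. For scalar coefficients $B_{jn}$ we give a necessary and sufficient condition for joint convexity, which is decidable in the case of entropy. For $2\times2$ coefficients we prove that no algorithm decides joint convexity. Moreover, there are functions of this form that are jointly convex for matrices of every size, but not in a certain II$_1$ factor. On bounded domains, undecidability holds for every smooth $\varphi$ that is not a polynomial of degree at most three, and hence for combinations of the Carlen–Lieb functions $\Phi_p$.

## I. INTRODUCTION

Put $\varphi_1(x)=x\ln x$, and $\varphi_p(x)=x^p/(p(p-1))$ for $1<p<2$, so that $\varphi_p''(x)=x^{p-2}$ for $1\le p<2$. Let $c_1,\dots,c_J$ be real numbers and let $B_{jn}$ be positive semidefinite $d\times d$ matrices. For positive semidefinite operators $A_1,\dots,A_N$ on a finite dimensional Hilbert space $\mathcal H$, define
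$$F(A_1,\dots,A_N)=\sum_{j=1}^J c_j\,Tr\,\varphi_p\Bigl(\sum_{n=1}^N B_{jn}\otimes A_n\Bigr).\tag{1.1}$$
We call $F$ *convex* if it is jointly convex for every such $\mathcal H$.

Our principal result is this:

**Theorem 1** *Fix $1\le p<2$. From a Turing machine $M$ one can compute rational numbers $c_j$, and positive definite symmetric $2\times2$ matrices $B_{jn}$ with rational entries, such that $F$ is convex if and only if $M$ does not halt. In particular, no algorithm decides whether a function of the form (1.1) is convex.*

Thus no sound, recursively enumerable system of rules can prove all the true convexity theorems of this form. The proof also shows that no computable function of the coefficients bounds the dimension in which convexity first fails.

To explain the interest of the class (1.1), we recall that Carlen and Lieb [CL1] obtained the strong subadditivity of quantum entropy [LR] from the concavity, for $0<p\le1$, of
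$$\Phi_p(A_1,\dots,A_N)=Tr\Bigl(\sum_nA_n^p\Bigr)^{1/p}.$$
The derivative of $\Phi_p$ at $p=1$ is
$$\sum_nTr\,A_n\ln A_n-Tr\Bigl(\sum_nA_n\Bigr)\ln\Bigl(\sum_nA_n\Bigr),\tag{1.2}$$
which is the simplest interesting example of (1.1). The matrix $\varphi$-entropies of Chen and Tropp [CT] are examples with $p>1$.

The work begun by Lieb [L] and Epstein [E] has settled convexity for one family of trace functions after another. The conjecture made in [CL1] was proved in [CL2], and Zhang [Z] completed the classification for a three-parameter family in two variables. One would like a general criterion from which such theorems follow. Theorem 1 shows that there is no effective one.

For scalar coefficients there is a criterion, and so the size $d=2$ in Theorem 1 is optimal at $p=1$.

**Theorem 2** *Let $d=1$ and $B_{jn}=b_{jn}\ge0$, with $\sum_nb_{jn}>0$ for each $j$. Then $F$ is convex if and only if*
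$$\sum_jc_j\Bigl\langle\sum_nb_{jn}x_n,\Bigl(\sum_nb_{jn}W_n\Bigr)^{p-2}\sum_nb_{jn}x_n\Bigr\rangle\ge0\tag{1.3}$$
*for all positive definite matrices $W_n$ and all vectors $x_n$. In that case $F$ is also convex in every von Neumann algebra with a finite trace. For $p=1$ it suffices to check (1.3) in dimension $J$, and convexity is decidable for rational data.*

For the function (1.2), condition (1.3) is the Schwarz inequality
$$\Bigl\langle\sum x_n,\bigl(\sum W_n\bigr)^{-1}\sum x_n\Bigr\rangle\le\sum\langle x_n,W_n^{-1}x_n\rangle.$$

One usually expects a convexity theorem that holds for matrices of all sizes to hold for any trace. For $d=2$ this fails.

**Theorem 3** *For each $1\le p<2$ there is a convex function (1.1), with $2\times2$ coefficients, that is not jointly convex when the $A_n$ range over the positive elements of a certain II$_1$ factor.*

Theorems 1 and 3 rest on the theorem MIP\*=RE of Ji, Natarajan, Vidick, Wright and Yuen [JNVWY]. By [KS], that theorem already yields polynomial trace inequalities that hold for matrices and fail in a II$_1$ factor. Mehta, Slofstra and Zhao [MSZ] proved that positivity of polynomials is undecidable in tensor products of free algebras. Convexity is a much more rigid property than positivity: matrix convex polynomials have degree at most two [HM], and trace convex polynomials in one variable have been characterized [KMN]. We know of no earlier undecidability theorem for it.

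The link with nonlocal games is that the second derivative of (1.1) involves both left and right multiplication, and these two commuting actions can serve as the two players. The main difficulty is that the $A_n$ range over the whole positive cone. They need not form measurements, and normalizing them destroys the commutativity.

We borrow two devices. Writing second derivatives through resolvents of left and right multiplication is a standard method in the theory of monotone metrics; see [LeR]. Absorbing mixed second derivatives into a large convex term follows [AOPT].

Theorem 2 is proved in Section II and Theorem 1 in Section III. In Section IV we deduce that a natural generalization of strong subadditivity is undecidable, and we prove Theorem 3. Section V treats $\Phi_p$ and general trace functions on bounded domains, and lists what remains open.

## II. Proof of Theorem 2

Write $\mathcal L_S$ and $\mathcal R_S$ for left and right multiplication by $S$, and put $\langle X,X'\rangle=Tr\,X^*X'$. If $S$ and $X$ are self-adjoint and $\varphi$ is $C^2$ near the spectrum of $S$, then
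$$\frac{d^2}{d\theta^2}Tr\,\varphi(S+\theta X)\Big|_{\theta=0}=\int_0^1\bigl\langle X,\varphi''\bigl(\tau\mathcal L_S+(1-\tau)\mathcal R_S\bigr)X\bigr\rangle\,d\tau.\tag{2.1}$$
This familiar formula is checked directly for monomials and extended by approximation. It is valid for any finite trace.

Suppose (1.3) holds. Let the $A_n$ be positive definite, and take $W_n=\tau\mathcal L_{A_n}+(1-\tau)\mathcal R_{A_n}$ and $x_n=X_n$. By (2.1), the second derivative of $F$ in the direction $(X_n)$ is the integral over $\tau$ of the left side of (1.3). Hence $F$ is convex.

Inequality (1.3) extends to bounded invertible $W_n>0$ on any Hilbert space. Indeed, replace $W_n$ by $\Pi W_n\Pi+1-\Pi$ for a finite rank projection $\Pi$ whose range contains the $x_n$, and let $\Pi\to1$ strongly. The same argument therefore applies in a von Neumann algebra with a finite trace.

Conversely, suppose $F$ is convex. Take
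$$A_n=\begin{bmatrix}W_n&0\\0&\varepsilon\end{bmatrix},\qquad X_n=\begin{bmatrix}0&x_n\\x_n^*&0\end{bmatrix},$$
and abbreviate $\bar W_j=\sum_nb_{jn}W_n$, $\bar x_j=\sum_nb_{jn}x_n$ and $\bar b_j=\sum_nb_{jn}$. Then (2.1) gives
$$\sum_jc_j\int_0^1\bigl\langle\bar x_j,(\tau\bar W_j+(1-\tau)\varepsilon\bar b_j)^{p-2}\bar x_j\bigr\rangle\,d\tau\ge0.$$
For $p>1$, letting $\varepsilon\to0$ yields (1.3). For $p=1$, divide by $\ln(1/\varepsilon)$ before taking the limit.

Finally, let $p=1$, and let $\Pi$ project onto the span of the $J$ vectors $y_j=\bar W_j^{-1}\bar x_j$. We have $\Pi\bar W_j\Pi y_j=\Pi\bar x_j$. Hence compressing every $W_n$ and $x_n$ by $\Pi$ leaves each term $\langle\bar x_j,y_j\rangle$ of (1.3) unchanged, and dimension $J$ suffices. In a fixed dimension, (1.3) is a first order sentence about real numbers, which is decidable [T]. $\square$

## III. Proof of Theorem 1

**Games.** A game $G$ has questions $x,y\in\{1,\dots,m\}$, answers $a,b\in\{1,\dots,\ell\}$, and a rational probability distribution $\pi(x,y)$. For each $(x,y)$ it specifies a set of winning pairs $(a,b)$. We write
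$${\sum}^*=\sum_{x,y}\pi(x,y)\sum_{(a,b)\text{ winning}}.$$

The value ${\rm val}(G)$ is the supremum of $\|\sum^*P_{xa}\otimes P'_{yb}\|$ over positive operators on finite dimensional spaces with $\sum_aP_{xa}=1$ and $\sum_bP'_{yb}=1$.

A *perfect tracial strategy* is a family of projections $P_{xa}$ in a von Neumann algebra with a faithful normal tracial state $tr$, such that
$$\sum_aP_{xa}=1,\qquad{\sum}^*tr(P_{xa}P_{yb})=1.$$

We use the following known result.

**Theorem A** *Fix $\omega>0$. From a Turing machine $M$ one can compute a game $G$ with these properties. If $M$ halts, $G$ has a perfect tracial strategy in a matrix algebra. If $M$ does not halt, ${\rm val}(G)\le\omega$.*

For $\omega=1/2$ this is the main theorem of [JNVWY]; see also [MS, Theorem 3.2]. (Take the disjoint union of the two players' question sets. The perfect strategy in [JNVWY] is projective and consistent, so its reduced state commutes with all the projections, and we restrict to an eigenspace of that state.)

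For smaller $\omega$, play $n$ copies in parallel. By [Y], if ${\rm val}(G)\le1/2$, the repeated game has value at most $c(1+\ln\ell)\,n^{-1/4}\ln n$ for $n\ge2$, with an absolute constant $c$. Tensor powers of a perfect strategy are perfect.

From now on, put $\gamma=(2-p)(3-p)/6$, fix a rational $\omega$ with $0<\omega\le\gamma/10$, and let $G$ be the game given by Theorem A.

Our first lemma allows for measurements that are not exactly normalized.

**Lemma 1** *Suppose ${\rm val}(G)\le\omega$. Let $P_{xa}\ge0$ and $V_x=V_x^*$ act on a finite dimensional space $\mathcal K$, with*
$$\sum_aP_{xa}\le\mu,\qquad\sum_aP_{xa}\le1+V_x,\qquad\|V_x\|\le\mu.$$
*Let $P'_{yb}$ and $V'_y$ satisfy the same conditions on $\mathcal K'$, and put $\mathfrak B=\sum^*P_{xa}\otimes P'_{yb}$. Then for all orthogonal projections $\Pi$ on $\mathcal K$ and $\Pi'$ on $\mathcal K'$, and all $Z\in\mathcal K\otimes\mathcal K'$,*
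$$\begin{aligned}\|\mathfrak B^{1/2}Z\|\le{}&\omega^{1/2}\|Z\|+\mu(\mu+1)\bigl(\|(1-\Pi)Z\|+\|(1-\Pi')Z\|\bigr)\\&+\mu\sum_x\bigl(\|\Pi V_xZ\|+\|\Pi'V'_xZ\|\bigr).\end{aligned}$$

**Proof:** Put $g_x=\Pi\,\max(1,1+\Pi V_x\Pi)^{-1/2}$, and define $g'_y$ similarly. Then $\sum_ag_xP_{xa}g_x\le1$. Write $\mathfrak B=\sum\pi(x,y)\mathfrak B_{xy}$, where $0\le\mathfrak B_{xy}\le\mu^2$. Completing the operators $g_xP_{xa}g_x$ and $g'_yP'_{yb}g'_y$ to measurements can only increase the winning probability, so
$$\sum_{x,y}\pi(x,y)\|\mathfrak B_{xy}^{1/2}g_xg'_yZ\|^2\le\omega\|Z\|^2.$$
Since $0\le1-\max(1,1+t)^{-1/2}\le|t|$, we have
$$\|(1-g_x)Z\|\le\|(1-\Pi)Z\|+\|\Pi V_x\Pi Z\|\le(\mu+1)\|(1-\Pi)Z\|+\|\Pi V_xZ\|.$$
Also $\|Z-g_xg'_yZ\|\le\|(1-g_x)Z\|+\|(1-g'_y)Z\|$. The triangle inequality in $\ell^2(\pi)$ finishes the proof. $\square$

**Systems.** Let $\Gamma$ be the set of pairs $k=(x,a)$. A *system* consists of a number $s\ge0$ and positive operators $r_k,r'_k$ ($k\in\Gamma$) on a Hilbert space. We require that every $r_k$ commutes with every $r'_{k'}$, and that
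$$r=\frac s2+\sum_kr_k\quad\text{and}\quad r'=\frac s2+\sum_kr'_k$$
are invertible. It is a *tensor system* if the two families act on the two factors of a finite dimensional space $\mathcal K\otimes\mathcal K'$.

Put $w=r+r'$ and $Q=rw^{-1}$. For a real function $f$ on $\Gamma$, define
$$L_f=w^{-1/2}\sum_kf(k)r_k\,w^{-1/2},\qquad R_f=w^{-1/2}\sum_kf(k)r'_k\,w^{-1/2}.$$
Then
$$\|L_f+R_g\|\le\max(\|f\|_\infty,\|g\|_\infty).\tag{3.1}$$
Note that $L_f$ and $R_g$ do not commute in general.

We write $L_{xa}$ and $R_{xa}$ when $f$ is the indicator of $(x,a)$. Let $v_x(x',a)=m\delta_{xx'}-1$, and put
$$Y=L_1-R_1=2Q-1,\qquad M_\kappa=1+\kappa Y.$$
For a finite set $K\subset[-1/16,1/16]$, define
$$\mathsf B=m^2{\sum}^*(L_{xa}R_{yb}+R_{yb}L_{xa}),$$
$$\mathsf P=\sum_x\sum_{\kappa\in K}\bigl(M_\kappa^{-1}L_{v_x}M_\kappa^{-1}L_{v_x}M_\kappa^{-1}+M_\kappa^{-1}R_{v_x}M_\kappa^{-1}R_{v_x}M_\kappa^{-1}\bigr).$$
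The operator $\mathsf B$ plays the role of the winning probability, and $\mathsf P\ge0$ penalizes bad normalization. Fix an integer $q\ge1$ with $m^4/(4q+1)\le\omega^2$.

**Lemma 2** *From $m$, $\omega$ and $q$ one can compute a finite set $K$ of rationals and a rational $C$ such that, if ${\rm val}(G)\le\omega$, then in every tensor system*
$$\mathsf B\le3\omega+m^4\omega^{-1}Y^{4q}+C\,\mathsf P.\tag{3.2}$$

**Proof:** On $\mathcal K$, put
$$P_{xa}=m\,r^{-1/2}r_{xa}r^{-1/2},\qquad V_x=r^{-1/2}\sum_kv_x(k)r_k\,r^{-1/2},$$
and make the same definitions with primes on $\mathcal K'$. These operators satisfy the hypotheses of Lemma 1 with $\mu=m$. Moreover, $0\le\mathfrak B\le m^2$ and $L_{v_x}=Q^{1/2}V_xQ^{1/2}$.

We first restore commutativity. In the product
$$m^2L_{xa}R_{yb}=w^{-1/2}r^{1/2}P_{xa}r^{1/2}\,w^{-1}\,r'^{1/2}P'_{yb}r'^{1/2}w^{-1/2},$$
insert $w^{-1}=\int_0^\infty e^{-ur}e^{-ur'}du$. Then move the middle functions of $r'$ to the left of $P_{xa}$, and the middle functions of $r$ to the right of $P'_{yb}$. With the commuting operators $\alpha=ur$ and $\beta=ur'$, and with
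$$E_1=e^{-\alpha}\Bigl(\frac{\alpha\beta}{\alpha+\beta}\Bigr)^{1/2},\qquad E_2=e^{-\beta}\Bigl(\frac{\alpha\beta}{\alpha+\beta}\Bigr)^{1/2},$$
we obtain
$$\mathsf B=\int_0^\infty(E_2\mathfrak BE_1+E_1\mathfrak BE_2)\,\frac{du}u,\qquad\int_0^\infty(E_1^2+E_2^2)\,\frac{du}u=\frac12.\tag{3.3}$$
In particular, $\|\mathsf B\|\le m^2/2$.

Fix a vector $\xi$. Let $\chi(Q)=1-(2Q-1)^{2q}$ and $\xi_0=\chi(Q)\xi$. Then
$$\langle\xi,\mathsf B\xi\rangle-\langle\xi_0,\mathsf B\xi_0\rangle\le m^2\|\xi\|\,\|Y^{2q}\xi\|\le\omega\|\xi\|^2+m^4\omega^{-1}\langle\xi,Y^{4q}\xi\rangle.\tag{3.4}$$
For vectors depending on $u$, write $\|Z\|_*^2=\int\|Z_u\|^2du/u$. Put $Z_i=E_i\xi_0$. By (3.3),
$$\langle\xi_0,\mathsf B\xi_0\rangle\le\sum_{i=1}^2\|\mathfrak B^{1/2}Z_i\|_*^2,\qquad\sum_{i=1}^2\|Z_i\|_*^2\le\frac12\|\xi\|^2.\tag{3.5}$$

We apply Lemma 1 for each $u$, with $\Pi=1_{\{\alpha\ge\varepsilon\}}$ and $\Pi'=1_{\{\beta\ge\varepsilon\}}$. Choose a rational $\delta>0$ with $288m^4\delta^2\le\omega$. We claim that one can compute $\varepsilon$, $K$ and $C_1$ so that, for $i=1,2$,
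$$\|(1-\Pi)Z_i\|_*\le\delta\|\xi\|,\qquad\|\Pi V_xZ_i\|_*\le\delta\|\xi\|+C_1\sum_{\kappa\in K}\|L_{v_x}M_\kappa^{-1}\xi\|.\tag{3.6}$$
Exchanging the two factors interchanges $E_1$ and $E_2$ and changes the sign of $Y$. So, if we enlarge $K$ to be symmetric about $0$, the same bounds hold for $\Pi'$, $V'_x$ and $R_{v_x}$.

To prove the claim, work on a joint eigenspace of $r$ and $r'$. There $Q$ is a number, $\alpha=\beta Q/(1-Q)$, and
$$E_1^2\chi^2\,\frac{du}u=(1-Q)\chi(Q)^2e^{-2\alpha}\,d\alpha.$$
Each of the ranges $\alpha<\varepsilon$, $\beta<\varepsilon$ and $\alpha>1/\varepsilon$ contributes at most $\varepsilon$ to the integral of this measure. On the range $\beta>1/\varepsilon$ we have $\alpha>Q/\varepsilon$. Since $\chi(Q)\le4qQ$, that range contributes at most $8q^2Q^2e^{-2Q/\varepsilon}\le2q^2\varepsilon^2$. By symmetry the same total bound holds for $E_2$. Choose $\varepsilon<1$ with
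$$3\varepsilon+2q^2\varepsilon^2\le\delta^2/(2m^2).$$
This gives the first half of (3.6).

For the second half, write $E_i\chi=Q^{1/2}\psi_i(\beta,Q)$, where
$$\psi_1=\beta^{1/2}e^{-\beta Q/(1-Q)}\chi(Q),\qquad\psi_2=\beta^{1/2}e^{-\beta}\chi(Q).$$
For $\beta\in I=[\varepsilon,1/\varepsilon]$, these functions are bounded and Lipschitz in $Q\in[0,1]$, with computable constants. Their Bernstein polynomials in $Q$, of a computable degree $t$, therefore approximate them uniformly to any prescribed accuracy.

Let $K$ consist of $t+1$ distinct nonzero rationals, so small that $\prod_\kappa(1+\kappa Y)$ is as close to $1$ as we need. Divide the Bernstein polynomials by this product and expand in partial fractions. In this way we find functions $c_{i\kappa}(\beta)$, with a computable bound, such that
$$\Bigl|\psi_i(\beta,Q)-\sum_\kappa c_{i\kappa}(\beta)M_\kappa^{-1}\Bigr|^2\le\frac{\delta^2}{4m^2\ln(1/\varepsilon)}\qquad(\beta\in I).$$
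Put
$$\tilde Z_i=1_I(\beta)\sum_\kappa c_{i\kappa}(\beta)\,Q^{1/2}M_\kappa^{-1}\xi.$$
Since $\int1_I(\beta)\,du/u=2\ln(1/\varepsilon)$, we have $\|Z_i-\tilde Z_i\|_*\le\delta\|\xi\|/m$. Hence $\|\Pi V_x(Z_i-\tilde Z_i)\|_*\le\delta\|\xi\|$.

Functions of $\beta$ commute with $V_x$, $\Pi$ and $Q$. Also $\Pi\,1_I(\beta)\le2\varepsilon^{-2}Q$. Therefore
$$\|\Pi V_x\tilde Z_i\|\le\sqrt2\,\varepsilon^{-1}\sum_\kappa\bigl\|1_I(\beta)c_{i\kappa}(\beta)\,L_{v_x}M_\kappa^{-1}\xi\bigr\|.$$
Integration in $u$ proves the second half of (3.6).

Now let $\Sigma$ denote the sum of $\|L_{v_x}M_\kappa^{-1}\xi\|+\|R_{v_x}M_\kappa^{-1}\xi\|$ over $x$ and $\kappa$. Lemma 1 and (3.6) give
$$\|\mathfrak B^{1/2}Z_i\|_*\le\omega^{1/2}\|Z_i\|_*+6m^2\delta\|\xi\|+mC_1\Sigma.$$
By (3.5) and the choice of $\delta$,
$$\langle\xi_0,\mathsf B\xi_0\rangle\le2\omega\|\xi\|^2+8m^2C_1^2\Sigma^2.$$
Since $M_\kappa^{-1}\ge1/2$, we have $\Sigma^2\le4m|K|\langle\xi,\mathsf P\xi\rangle$. Together with (3.4), this proves (3.2). $\square$

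**A combination of resolvents.** Define
$$\mathsf H=5\omega+m^4\omega^{-1}Y^{4q}+C\,\mathsf P-\mathsf B.$$
We claim that $\mathsf H$ is a rational linear combination of Taylor coefficients, at $z=0$, of functions
$$z\mapsto(1+L_{f+zf'}+R_{g+zg'})^{-1},\qquad\|f\|_\infty,\|g\|_\infty\le1/16.$$
Indeed, $f=g=0$ gives all powers of $L_{f'}+R_{g'}$. These include $1$ and $Y^{4q}$, and by polarization they give $\mathsf B$. The terms of $\mathsf P$ are the second coefficients for $f=\kappa$ and $g=-\kappa$.

By (3.1), finite differences approximate these coefficients in norm, with an explicit error that does not depend on the system. We can therefore compute rational numbers $a_i$ and rational valued functions $f_i,g_i$, with $\|f_i\|_\infty,\|g_i\|_\infty\le1/8$, such that
$$\mathsf T=\sum_ia_i(1+L_{f_i}+R_{g_i})^{-1}\quad\text{satisfies}\quad\|\mathsf T-\mathsf H\|\le\omega\tag{3.7}$$
in every system. Let $\mathsf T'$ be the same expression with $L$ and $R$ interchanged. It is $\mathsf T$ for the system in which the two families are exchanged. By Lemma 2,
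$${\rm val}(G)\le\omega\quad\Longrightarrow\quad\mathsf T\ge\omega\ \text{ and }\ \mathsf T'\ge\omega\ \text{ in every tensor system.}\tag{3.8}$$

**The trace function.** The variables will be $A_n$ with $n=(\sigma,k)\in\{\pm1\}\times\Gamma$. Put $\bar A=\sum_nA_n$. For $\|f\|_\infty,\|g\|_\infty\le1/8$ and $0\le\lambda\le1/8$, let
$$T_{\sigma,k}=\begin{bmatrix}f(k)&\lambda\sigma&0\\\lambda\sigma&g(k)&0\\0&0&-f(k)-g(k)\end{bmatrix}.$$
These matrices are traceless and have norm at most $1/4$. Define
$$\Theta_{f,g,\lambda}(A)=Tr\,\varphi_p\Bigl(\sum_n(1+T_n)\otimes A_n\Bigr)-3\,Tr\,\varphi_p(\bar A).$$
Splitting off the last diagonal entry, and writing scalars as multiples of the $2\times2$ identity, puts $\Theta_{f,g,\lambda}$ in the form (1.1) with positive definite $2\times2$ coefficients.

We compute its second derivative in a direction $(X_n)$, at a point where $\bar A$ is invertible. We have
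$$x^{p-2}=\int(x+s)^{-1}d\nu(s),$$
where $\nu$ is the unit mass at $0$ if $p=1$, and $d\nu=\pi^{-1}\sin(\pi(2-p))\,s^{p-2}ds$ on $(0,\infty)$ otherwise. By (2.1), the second derivative is $\iint h_{f,g,\lambda}\,d\tau\,d\nu(s)$, where
$$h_{f,g,\lambda}=\langle\mathbf X,\mathbf W^{-1}\mathbf X\rangle-3\langle\bar X,w^{-1}\bar X\rangle.$$
Here
$$\bar X=\sum_nX_n,\qquad\mathbf X=\sum_n(1+T_n)\otimes X_n,\qquad S=\sum_n(1+T_n)\otimes A_n,$$
$$\mathbf W=\tau\mathcal L_S+(1-\tau)\mathcal R_S+s,\qquad w=\tau\mathcal L_{\bar A}+(1-\tau)\mathcal R_{\bar A}+s.$$
This is the operator $w$ of the system
$$r_k=\tau\mathcal L_{A_{+,k}+A_{-,k}},\qquad r'_k=(1-\tau)\mathcal R_{A_{+,k}+A_{-,k}},\tag{3.9}$$
which is a tensor system when the $A_n$ are matrices and $0<\tau<1$.

Put $U=w^{-1}\bar X$ and $X'_n=X_n-\tau A_nU-(1-\tau)UA_n$. Then
$$\mathbf X=\mathbf W(1\otimes U)+\sum_nT_n\otimes X'_n.$$
Because the $T_n$ are traceless, the last sum is orthogonal to $1\otimes U$, and $\langle1\otimes U,\mathbf W(1\otimes U)\rangle=3\langle\bar X,w^{-1}\bar X\rangle$. Consequently,
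$$h_{f,g,\lambda}=\langle\zeta,(1+H)^{-1}\zeta\rangle,\qquad\zeta=\sum_nT_n\otimes\xi_n,\tag{3.10}$$
where $\xi_n=w^{-1/2}X'_n$ and $1+H=w^{-1/2}\mathbf Ww^{-1/2}$. The vectors $\xi_n$ do not depend on $f$, $g$ or $\lambda$. Put
$$\xi=\sum_{\sigma,k}\sigma\,\xi_{\sigma,k},\qquad\xi_k=\xi_{+,k}+\xi_{-,k},\qquad\Delta=\sum_k\|\xi_k\|^2.$$

Separate the diagonal and off-diagonal parts of the $T_n$. This gives $H=H_0+\lambda H_1$, with $\|H\|,\|H_0\|\le1/4$ and $\|H_1\|\le1$. With $e_{ij}$ the matrix units, it also gives
$$\zeta=\zeta_0+\zeta_1,\qquad\zeta_0=\lambda(e_{12}+e_{21})\otimes\xi,\qquad\|\zeta_1\|^2\le|\Gamma|\Delta/8.$$
The operator $H_0$ acts as $L_f+R_g$ on the block $e_{12}$, and as $L_g+R_f$ on the block $e_{21}$. For $\lambda>0$ we have
$$\begin{aligned}\bigl|h_{f,g,\lambda}-\langle\zeta_0,(1+H_0)^{-1}\zeta_0\rangle\bigr|&\le2\lambda\|\zeta_0\|^2+\tfrac83\|\zeta_0\|\|\zeta_1\|+\tfrac43\|\zeta_1\|^2\\&\le4\lambda\|\zeta_0\|^2+2\lambda^{-1}\|\zeta_1\|^2.\end{aligned}$$
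Therefore
$$\Bigl|\lambda^{-2}h_{f,g,\lambda}-\bigl\langle\xi,\bigl[(1+L_f+R_g)^{-1}+(1+L_g+R_f)^{-1}\bigr]\xi\bigr\rangle\Bigr|\le8\lambda\|\xi\|^2+\lambda^{-3}|\Gamma|\Delta.\tag{3.11}$$

Next, let $u_k$ be $1/8$ times the indicator of $k$. For the parameters $(u_k,0,0)$ we have $\|\zeta\|^2=\|\xi_k\|^2/32$, so (3.10) gives
$$h_{u_k,0,0}\ge\|\xi_k\|^2/40,\quad\text{and}\quad h_{u_k,0,0}=0\ \text{ if }\ \xi_k=0.\tag{3.12}$$

Let $a=\sum|a_i|$, choose a rational $\lambda\in(0,1/8]$ with $8\lambda a\le\omega$, and define
$$F=\lambda^{-2}\sum_ia_i\,\Theta_{f_i,g_i,\lambda}+40\lambda^{-3}|\Gamma|\,a\sum_k\Theta_{u_k,0,0}.\tag{3.13}$$
The data of $F$ are computable from $M$. Its second derivative is $\iint h\,d\tau\,d\nu$, where $h$ is the corresponding combination of the $h_{f,g,\lambda}$. By (3.11) and (3.12),
$$h\ge\langle\xi,(\mathsf T+\mathsf T'-\omega)\xi\rangle,\tag{3.14}$$
$$h\le\langle\xi,(\mathsf T+\mathsf T'+\omega)\xi\rangle\quad\text{if }\Delta=0.\tag{3.15}$$

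Suppose $M$ does not halt. Then (3.8) and (3.14) give $h\ge0$ for all matrices with $\bar A$ invertible. By continuity, $F$ is convex on the whole cone.

Now suppose that $G$ has a perfect tracial strategy $(P_k)$, in any algebra, and use $tr$ as the trace. Take
$$A_{\sigma,k}=\frac{P_k}{2m},\qquad X_{\sigma,k}=\frac{\sigma P_k}{2m},$$
so that $A+\theta X\ge0$ for $|\theta|\le1$. Then $\bar A=1$, $\bar X=0$, $w=1+s$ and $\Delta=0$. Also $\xi=(1+s)^{-1/2}\Omega$, where $\Omega$ is the identity element. In the system (3.9), and likewise in the exchanged system,
$$\mathsf P=0,\qquad|Y|\le|2\tau-1|,\qquad\langle\Omega,\mathsf B\Omega\rangle=\frac{2\tau(1-\tau)}{(1+s)^2}.$$

The measure $(1+s)^{-1}d\tau\,d\nu(s)$ has total mass one. Differentiating the formula for $x^{p-2}$ twice at $x=1$ gives $\int(1+s)^{-3}d\nu=(2-p)(3-p)/2$. Hence $\langle\Omega,\mathsf B\Omega\rangle$ has mean $\gamma$ under this measure, while the mean of $Y^{4q}$ is at most $1/(4q+1)$.

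It follows that $\langle\Omega,\mathsf H\Omega\rangle$ has mean at most $5\omega+\omega-\gamma\le-4\omega$. By (3.7) and (3.15),
$$\frac{d^2}{d\theta^2}F(A+\theta X)\Big|_{\theta=0}\le-3\omega-3\omega+\omega<0.\tag{3.16}$$
If $M$ halts, Theorem A supplies such a strategy in a matrix algebra, and so $F$ is not convex. $\square$

Notice that Lemma 1 uses only strategies on the given spaces. Thus, if $F$ fails to be convex in dimension $D$, some $D$-dimensional strategy wins with probability greater than $\omega$. For given $D$ this is decidable [T]. A computable bound on $D$ would therefore solve the halting problem, which proves the assertion made after Theorem 1.

## IV. Corollary of Theorem 1 and Proof of Theorem 3

Consider two channels that measure a system $A$ in a fixed basis $|n\rangle$ and then prepare density matrices $B_n$ and $B'_n$ on systems $B$ and $B'$. We ask whether
$$I(R:B\,|\,E)\le I(R:B'\,|\,E)\tag{4.1}$$
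holds for every state on $R\otimes A\otimes E$, with $R$ and $E$ of any finite dimension. Here $I$ is the conditional mutual information.

If the first channel is obtained by processing the output of the second, then (4.1) is strong subadditivity. In general, (4.1) is the *completely less noisy* order; see [HRF]. Recent work [ZW], [Hi] has shown that orderings of this kind can hold even when no such processing exists. No effective criterion can account for all of them.

**Theorem 4** *For density matrices with rational entries, the validity of (4.1) is undecidable. It is decidable when the $B_n$ and $B'_n$ are diagonal.*

**Proof:** For a state on $A\otimes E$ with diagonal blocks $A_n$, put
$$\Psi=S(BE)-S(B'E)=Tr\,\varphi_1\Bigl(\sum_nB'_n\otimes A_n\Bigr)-Tr\,\varphi_1\Bigl(\sum_nB_n\otimes A_n\Bigr),$$
where $S$ is the von Neumann entropy. This function is homogeneous of degree one, and (4.1) says that $\Psi(\rho_{AE})\le\Psi(\rho_{AER})$. Taking $R$ classical shows that (4.1) implies the convexity of $\Psi$.

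For the converse we use Uhlmann's averaging argument [U], as in [CL1]. The state $\rho_{AE}\otimes1_R/\dim R$ is an average of unitary conjugates of $\rho_{AER}$, with the unitaries acting on $R$. The value of $\Psi$ at this average is $\Psi(\rho_{AE})$, so convexity implies (4.1). The diagonal case now follows from Theorem 2.

For undecidability, write the function (3.13), with $p=1$, as $\sum_jc_j\Theta_j$, and let $T_{jn}$ be the matrices belonging to $\Theta_j$. After adding a multiple of $\Theta_{0,0,0}=0$, we may assume that the positive $c_j$ sum to some $c>0$ and the negative ones to $-c$. Put
$$B'_n=\bigoplus_{c_j>0}\frac{c_j}{3c}(1+T_{jn}),\qquad B_n=\bigoplus_{c_j<0}\frac{|c_j|}{3c}(1+T_{jn}).$$
These are density matrices, and $\Psi$ differs from $F/(3c)$ by a linear function. Theorem 1 completes the proof. $\square$

**Proof of Theorem 3** We use a standard argument to show that the absence of a perfect tracial strategy can be verified in finite time.

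For each $t\ge1$, ask whether there is a Hermitian linear functional on the polynomials of degree at most $2t$ in self-adjoint letters $P_{xa}$ with the following properties:

- It is unital, cyclic, and nonnegative on Hermitian squares.
- It respects the relations $P_{xa}^2=P_{xa}$ and $\sum_aP_{xa}=1$.
- It takes the value $1$ at $\sum^*P_{xa}P_{yb}$.

Each such question is decidable [T]. Any such functional is bounded by $1$ on words. Hence, if the answer is yes for every $t$, compactness and the GNS construction produce a perfect tracial strategy.

If no non-halting machine had a game with a perfect tracial strategy, we could decide halting by running the machine and this search side by side. So there is a non-halting machine whose game has a perfect tracial strategy in some algebra $\mathcal M$.

The corresponding $F$ is convex by Theorem 1. By (3.16), it is not convex in $\mathcal M$. Finally, $\mathcal M$ embeds with its trace in a II$_1$ factor, for instance in its free product with a free group factor. $\square$

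## V. The Function $\Phi_p$ and Other Trace Functions

If we bound the variables and allow constant terms, no normalization by $\bar A$ is needed. The argument is then much shorter, and it applies to nearly every $\varphi$.

**Theorem 5** *Let $\varphi$ be $C^5$ on an open interval, and not a polynomial of degree at most three. Consider the functions*
$$\sum_jc_j\,Tr\,\varphi\Bigl(B_{j0}\otimes1+\sum_nB_{jn}\otimes A_n\Bigr),\qquad0\le A_n\le1,$$
*with rational $c_j$ and rational symmetric $2\times2$ matrices $B_{jn}$, for which the arguments of $\varphi$ have spectrum in the interval. It is undecidable whether such a function is jointly convex in all dimensions.*

For $p>0$ with $p\ne1$, the choice $\varphi(x)=(x^p+1)^{1/p}$ gives $Tr\,\varphi(S)=\Phi_p(S,1)$. Theorem 5 therefore covers linear combinations of the functions studied in [CL1].

**Proof:** Take $G$ from Theorem A with $\omega=1/8$. Use variables $A_0$ and $A_k$ ($k\in\Gamma$), and put $V_x=\sum_aA_{xa}-1$. Define
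$$\begin{aligned}\Lambda={}&\tfrac12Tr\,A_0^2+8m\ell^2\sum_xTr(A_0V_x^2A_0)\\&-{\sum}^*Tr(A_0A_{xa}A_0A_{yb})+C_0\sum_kTr\,A_k^2.\end{aligned}$$

Suppose $M$ does not halt. Apply Lemma 1 to left and right multiplication by the $A_k$, with $\mu=\ell$ and $\Pi=\Pi'=1$. For self-adjoint $X_0$ it gives
$${\sum}^*Tr(X_0A_{xa}X_0A_{yb})\le\tfrac14\|X_0\|_2^2+8m\ell^2\sum_xTr(X_0V_x^2X_0).$$
So the second derivative of $\Lambda$ in the variable $A_0$ alone is at least $\frac12\|X_0\|_2^2$. The remaining second derivatives of the first three terms have computable bounds. Hence, for a computable $C_0$, the full second derivative is at least $\frac14\|X\|^2$, where $\|X\|^2=\|X_0\|_2^2+\sum_k\|X_k\|_2^2$.

If $M$ halts, take $A_k=P_k$, $A_0=1/2$, $X_0=1$ and $X_k=0$. The second derivative is then $-\|X\|^2$.

It remains to express $\Lambda$ through $\varphi$. For self-adjoint $U$, $V$ and $Z$,
$$Tr\begin{bmatrix}U&tZ\\tZ&V\end{bmatrix}^4=Tr\,U^4+Tr\,V^4+4t^2\,Tr(U^2Z^2+V^2Z^2+UZVZ)+2t^4\,Tr\,Z^4.$$
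By polarization, $\Lambda$ is therefore a rational combination of terms $Tr\,S^4$, where each $S$ is an affine function of the variables with symmetric $2\times2$ coefficients.

Choose a rational $x_0$ with $\varphi^{(4)}(x_0)\ne0$. Changing the sign of $\varphi$ if necessary, assume $\varphi^{(4)}(x_0)>0$. By (2.1) and Taylor's theorem, the second derivative of
$$\varepsilon^{-4}\sum_{i=0}^4(-1)^i\binom4i\,Tr\,\varphi(x_0+i\varepsilon S)$$
differs from that of $\varphi^{(4)}(x_0)\,Tr\,S^4$ by $O(\varepsilon)\|X\|^2$, uniformly in the dimension.

Make this replacement in each term of $\Lambda$. A sufficiently small $\varepsilon$ can be computed from the game and from fixed rational bounds on the derivatives of $\varphi$ near $x_0$. The resulting function is convex exactly when $M$ does not halt. $\square$

Three questions are left open. We have not proved the analog of Theorem 1 for $\Phi_p$ on the whole positive cone. We do not know whether condition (1.3) is decidable for $1<p<2$. Finally, the number $N$ of variables in our construction grows with the machine, and we do not know whether it can be held fixed.
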